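# The capacity of string reconstruction from noisy, unordered reads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much information can be stored in a string that is observed only through an unordered sample of short noisy substrings. The result holds for every constant coverage, every logarithmic read length and all memoryless synthesis and sequencing noise. It extends to insertions and deletions. We also find, in closed form, the capacity of the multi-draw DNA storage channel for every memoryless sequencing channel. Both results follow from one formula, which gives the capacity of an arbitrary channel with pooled reads to within $O(\log\log M)$ bits per molecule, where $M$ is the number of molecules. In each case we prove a strong converse and give capacity-achieving codes with polynomial-time encoding and decoding.

## 1. Introduction

Logarithms are to base 2. We write $u^+=\max(u,0)$ and $\log^+u=(\log u)^+$. A DMC is a discrete memoryless channel with finite alphabets, and $C_W$ is the Shannon capacity of $W$.

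Gabrys and Milenkovic [1] constructed codes of rate tending to 1 whose length-$n$ codewords can be recovered from their substrings of length $(1+\epsilon)\log n$. They asked what happens with larger alphabets, with unbounded coverage gaps, with errors shared by overlapping substrings, and with deletions. We answer these questions in the standard probabilistic model. We also settle the companion model in which the data is stored on many short strings.

**The shotgun channel.** A circular string $x\in\Sigma^n$ passes once through a DMC $U:\Sigma\to\Sigma$, the *synthesis noise*. Then $K$ substrings of length $L$ are taken at independent uniform positions. Each passes independently through a DMC $W:\Sigma\to\Lambda$, the *sequencing noise*. The output is the multiset of the resulting *reads*. We assume $L/\log n\to\ell$ and $KL/n\to c$, with $\ell,c\in(0,\infty)$.

**The multi-draw channel.** The input is $M$ strings of length $N$, with $N/\log M\to\beta\in(0,\infty)$. Each string is read a random number $D$ of times through $W$, and the output is the multiset of all reads. The numbers $D$ are i.i.d. with all moments finite. We also allow $\lfloor\alpha M\rfloor$ uniform draws with replacement; in that case $D$ denotes a Poisson($\alpha$) variable.

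Rates are in bits per stored symbol.

### 1.1 Previous results

Ravi, Vahid and Shomorony [2] proved that the noiseless binary shotgun channel has capacity $(1-e^{-c(1-1/\ell)})^+$. For erasures there are an achievable rate [3] and a converse [4], which do not match in general. To our knowledge, the capacity was open for erasures, substitutions and deletions alike.

The noisy multi-draw channel was studied by Shomorony and Heckel [5], by Lenz, Siegel, Wachter-Zeh and Yaakobi [6], and by Weinberger and Merhav [7]. Their bounds match when the noise is small enough relative to $\beta$. The capacity is then
$$\max_Q\ \mathbb E\,I_D(Q)-\Pr(D>0)/\beta, \tag{1}$$
where $I_d(Q)$ is the information that $d$ noisy copies carry about a symbol with law $Q$. Goyal, Pearson, Ribeiro and Kas Hanna [8] obtained a similar low-noise result with synthesis errors.

Liu and Raviv [9] recently removed the noise restriction for the binary symmetric channel (BSC) with non-overlapping fragments, each read exactly once. They list other DMCs, insertions and deletions, lost fragments and random multiplicities as open.

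### 1.2 Results

Call codes *efficient* if the encoder and decoder run in polynomial time, given look-up tables of polynomial size. We say that a channel has capacity $C$ *in the strong sense* if both of the following hold:

- For every fixed $\varepsilon\in(0,1)$, the best rate at average error probability $\varepsilon$ tends to $C$.
- Every rate below $C$ is achieved, with vanishing error, by efficient codes.

Draw a symbol with law $Q$, pass it once through $U$, and pass the result $d$ times independently through $W$. Let $H_d(Q)$ be the entropy of the $d$ outputs, and let $\bar H_d(Q)$ be their conditional entropy given the input. Put $I_d=H_d-\bar H_d$. The function $H_d$ is concave in $Q$, and $\bar H_d$ is linear.

For $T>\ell$, let $t_1,\dots,t_D$ be a Poisson process of intensity $c/\ell$ on $[0,T-\ell]$. For $G\subseteq[D]$, let $d_G(t)$ be the number of $j\in G$ with $t\in[t_j,t_j+\ell]$. A *profile* is a measurable family $Q=(Q_t)_{t\in[0,T]}$ of laws on $\Sigma$. Put
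$$H(G)=\int_0^T H_{d_G(t)}(Q_t)\,dt,$$
and define $\bar H(G)$ and $I(G)$ in the same way. Set
$$\Phi=\max_{A\subseteq[D]}\ \min_{\pi\text{ a partition of }A}\Big[\sum_{G\in\pi}(H(G)-1)^+-\bar H(A)\Big],\qquad \Gamma_T=\sup_Q\mathbb E\,\Phi. \tag{2}$$

**Theorem 1 (shotgun capacity).** For all $U,W,\ell,c$, the shotgun channel has capacity $C=\lim_{T\to\infty}\Gamma_T/T$ in the strong sense. For every $T>\ell$,
$$0\le C-\Gamma_T/T\le c\,\ell\log|\Lambda|/T.$$
Without synthesis noise,
$$\Phi=\min_{\pi\text{ a partition of }[D]}\ \sum_{G\in\pi}(I(G)-1)^+. \tag{3}$$

Call the noise *symmetric* if $U$ and $W$ are invariant under a group that acts on $\Lambda$ and transitively on $\Sigma$. Then $\bar H_d$ is constant and the uniform law maximizes $H_d$, so the uniform profile is optimal. For example, binary reads with erasure probability $\delta$ give
$$C=\lim_{T\to\infty}\frac1T\,\mathbb E\min_\pi\sum_{G\in\pi}\Big(\int_0^T(1-\delta^{d_G(t)})\,dt-1\Big)^+ .$$

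**Corollary 2 (critical read length).** Without synthesis noise,
$$\tfrac12(1-e^{-c})\,(C_W-1/\ell)^+\le C\le c\,(C_W-1/\ell)^+. \tag{4}$$
If moreover $W$ is symmetric with distinct rows and $\ell C_W>1$, then $C\to\log|\Sigma|$ as $c\to\infty$.

Thus noise moves the threshold $L=\log n$ of [1] to exactly $L=(\log n)/C_W$. Below it, no constant coverage gives a positive rate.

An *edit channel* $W$ replaces each symbol independently by a random string over $\Lambda$ of length at most $w$, possibly empty, and concatenates the results. Let $W^{[b]}$ be its action on $\Sigma^b$, regarded as a DMC. The limit $C_W=\lim_b C_{W^{[b]}}/b$ exists by subadditivity and is the capacity of $W$ [10].

**Theorem 3 (insertions and deletions).** Let the sequencing noise be an edit channel. Let $C^{[b]}$ be the capacity in Theorem 1 for the parameters $(U^{\otimes b},W^{[b]},\ell/b,c)$. Then the shotgun channel has a capacity $C$ in the strong sense, and for every $b$,
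$$|C-C^{[b]}/b|\le c\log(wb+1)/b.$$
Without synthesis noise, (4) still holds.

**Theorem 4 (multi-draw capacity).** For every DMC $W$ and every $\beta$, the multi-draw channel has capacity
$$C=\max_Q\ \mathbb E\Big[\min\big\{I_D(Q)-1/\beta,\ \ D\,(I_1(Q)-1/\beta)\big\}^+\Big]$$
in the strong sense.

For $D\equiv1$ this is $(C_W-1/\beta)^+$, which [9] proved for the BSC.

The second term in the minimum is new, and it shows that (1) is not always achievable. Theorem 5 of the arXiv version of [7] states that (1) is achievable with no restriction on the noise, so that statement needs an extra hypothesis. Indeed, take a BSC with $C_W>0$ and $1<\beta<1/C_W$. Then (1) tends to $1-1/\beta$ as $\alpha\to\infty$, while the capacity is 0. This example can also be checked from [9]: given the draw counts, the first copies, second copies, and so on are conditionally independent outputs of single-draw channels of capacity zero.

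### 1.3 The general formula

Let $m=\log M$. Let $\mathcal X,\mathcal Y$ be sets of size at most $M^\kappa$. A *read channel* $V$ maps a *molecule* $x\in\mathcal X$ to a random multiset $Y$ of at most $k$ elements of $\mathcal Y$. Nothing else is assumed: $V$ may depend on $M$, and the reads of one molecule may be correlated in any way.

The *pool channel* applies $V$ independently to $x_1,\dots,x_M$ and outputs the multiset sum $Z=Y_1+\dots+Y_M$.

The letter $s$ always denotes a multiset of size at most $k$. For a law $P$ on $\mathcal X$, put
$$v(s|x)=\Pr(s\subseteq Y\mid x),\qquad p(s)=\sum_xP(x)v(s|x).$$
For a function $\lambda\ge0$ on multisets, put
$$h_\lambda(s)=\min_{s=s_1+\dots+s_r}\ \sum_{j=1}^r\log^+\frac1{\lambda(s_j)},\qquad h_\lambda(\emptyset)=0,$$
where the minimum is over decompositions into nonempty pieces. With $X\sim P$ and $Y\sim V(\cdot|X)$, define
$$\psi_P(x,y)=\max_{s\subseteq y}\big[\log v(s|x)+h_{Mp}(s)\big],\qquad \Psi(P)=\mathbb E\,\psi_P(X,Y),\qquad \Psi=\sup_P\Psi(P).$$

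**Theorem 5.** Fix $k$, $\kappa$ and $\varepsilon\in(0,1)$. The following hold uniformly over all read channels.

1. $\max I(X_1,\dots,X_M;Z)=M(\Psi+O(\log m))$.
2. The largest code with average error at most $\varepsilon$ carries $M(\Psi+O(\log m))$ bits.
3. For each $\eta>0$, efficient codes carry at least $M(\Psi-\eta m)$ bits with vanishing error.

The main difficulty is the converse. An encoder may choose similar molecules, so that a read cannot be traced to its source even when the input is known [5]. We reveal a small random sample of the molecules. We then show that every group of reads either essentially identifies its source or is already predicted by the sample.

Revealing a random sample is in the spirit of pinning [11] and channel resolvability [12]. Minimizing over partitions is the operation known as Dilworth truncation. We also use the blowing-up method [13], concatenated codes [14], and the marker technique for synchronization channels, which goes back to [10].

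## 2. Preliminaries

We use three elementary facts.

**(F1)** $\sum_sv(s|x)\le2^k$, because $Y$ has at most $2^k$ submultisets.

**(F2)** If $\Xi\ge0$, then $\mathbb E\log^+\Xi\le\log(1+\mathbb E\,\Xi)$, by Jensen's inequality.

**(F3)** (Donsker–Varadhan.) If $F\ge0$, and $A'$ has the law of $A$ and is independent of $B$, then
$$I(A;B)\ge\mathbb E\log F(A,B)-\log\mathbb EF(A',B).$$

**Lemma 6.** Let $Y_1,\dots,Y_M$ be independent random multisets of any size, with sum $Z$. Let $\lambda(s)=\sum_i\Pr(s\subseteq Y_i)$. Then
$$\Pr(s\subseteq Z)\le k^k\,2^{-h_\lambda(s)}.$$

*Proof.* If $s\subseteq Z$, then $s=s_1+\dots+s_r$ with $s_j\subseteq Y_{i_j}$ for distinct indices $i_j$. There are at most $k^k$ decompositions. Fix one and ignore the pieces with $\lambda(s_j)\ge1$. By independence, a union bound over the indices of the other pieces gives probability at most $\prod_j\min(1,\lambda(s_j))\le2^{-h_\lambda(s)}$. ∎

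## 3. The converse

**Proposition 7.** Let $\mathbf X=(X_1,\dots,X_M)$ have any joint law, and let $P$ be the average of its marginals. Then
$$I(\mathbf X;Z)\le M\big(\Psi(P)+k\log m+O(1)\big).$$

*Proof.* Let $J\subseteq[M]$ contain each index with probability $1/m$, independently of everything else. Let $S=(J,(X_j)_{j\in J})$. Then $I(\mathbf X;S)\le(M/m)\log|\mathcal X|\le\kappa M$, so
$$I(\mathbf X;Z)\le\kappa M+H(Z|S)-H(Z|\mathbf X). \tag{5}$$
Define the random functions
$$\lambda(s)=\sum_{i=1}^Mv(s|X_i),\qquad\lambda_J(s)=\sum_{j\in J}v(s|X_j),\qquad\mu=Mp+\lambda_J.$$
Note that $\mu$ is determined by $S$.

*Step 1: a lower bound on $H(Z|\mathbf X)$.* Condition on $\mathbf X=\mathbf x$. The $Y_i$ are then independent, so
$$H(Z)=I(Y_1,\dots,Y_M;Z)\ge\sum_iI(Y_i;Z).$$
Apply (F3) with $F(s,z)=\mathbf 1\{s\subseteq z\}/\Pr(s\subseteq Z)$. This function has mean 1 on independent arguments, and $Y_i\subseteq Z$ always holds. Lemma 6 therefore gives $I(Y_i;Z)\ge\mathbb E\,h_\lambda(Y_i)-k\log k$. Averaging over $\mathbf x$,
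$$H(Z|\mathbf X)\ge\sum_i\mathbb E\,h_\lambda(Y_i)-O(M). \tag{6}$$

*Step 2: an upper bound on $H(Z|S)$.* Split each $Y_i$ into pieces attaining $h_\mu(Y_i)$. Let $n_s$ be the total number of pieces equal to $s$. The family $(n_s)$ determines $Z$.

Given $S$, its entropy is at most its cross-entropy against the product of geometric laws $\prod_s(1-r_s)r_s^{n_s}$, where $r_s=\frac12\min(1,\mu(s))$. Hence
$$H(Z|S)\le\mathbb E\sum_s\Big[\log\frac1{1-r_s}+n_s\Big(1+\log^+\frac1{\mu(s)}\Big)\Big].$$
We have $\log\frac1{1-r_s}\le2r_s\le\mu(s)$. Also $\sum_s\mu(s)\le2^{k+1}M$ and $\sum_sn_s\le kM$. Therefore
$$H(Z|S)\le\sum_i\mathbb E\,h_\mu(Y_i)+O(M). \tag{7}$$

*Step 3: two moment bounds.* Put
$$\Xi_i=\sum_{s\subseteq Y_i}\frac{\lambda(s)}{v(s|X_i)+\lambda_J(s)},\qquad \Theta_i=\sum_{s_1+\dots+s_r\subseteq Y_i}\frac{\prod_jv(s_j|X_i)}{v(s_1+\dots+s_r|X_i)}.$$
The second sum is over sequences of $r\ge0$ nonempty multisets. Taking expectations cancels its denominators, so $\mathbb E\,\Theta_i\le\sum_{r\le k}2^{kr}=O(1)$ by (F1).

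To bound $\Xi_i$, fix $\mathbf x$ and $s$ and write $a_i=v(s|x_i)$. Summing only over $i$ with $a_i>0$,
$$\sum_i\mathbb E\frac{a_i}{a_i+\lambda_J(s)}\le\sum_i\mathbb E\frac{a_i}{a_i+\lambda_{J\setminus\{i\}}(s)}=m\,\mathbb E\sum_{i\in J}\frac{a_i}{\lambda_J(s)}\le m.$$
The equality holds because the event $i\in J$ has probability $1/m$ and is independent of $J\setminus\{i\}$. Given $\mathbf x$, the event $s\subseteq Y_i$ has probability $a_i$ and is independent of $J$. So multiplying by $\lambda(s)$ and summing over $s$ gives
$$\sum_i\mathbb E\,\Xi_i\le2^kmM. \tag{8}$$

*Step 4: comparison.* Let $Y_i=s_1+\dots+s_r$ attain $h_\lambda(Y_i)$. Call $s_j$ *identifying* if $v(s_j|X_i)\ge\lambda_J(s_j)$, and *common* otherwise. By the definition of $\Xi_i$:

- an identifying piece satisfies $\lambda(s_j)\le2\Xi_i\,v(s_j|X_i)$;
- a common piece satisfies $\lambda(s_j)\le2\Xi_i\,\mu(s_j)$.

Let $s_0$ be the sum of the identifying pieces. The product of their values $v(s_j|X_i)$ is at most $\Theta_i\,v(s_0|X_i)$. Therefore
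$$h_\lambda(Y_i)\ge-\log v(s_0|X_i)+\sum_{\text{common}}\log^+\frac1{\mu(s_j)}-k\log^+(2\Xi_i)-\log^+\Theta_i.$$
To bound $h_\mu(Y_i)$, keep the common pieces and split $s_0$ optimally for $Mp$. Since $\mu\ge Mp$,
$$h_\mu(Y_i)\le h_{Mp}(s_0)+\sum_{\text{common}}\log^+\frac1{\mu(s_j)}.$$
On subtracting, the common pieces cancel:
$$h_\mu(Y_i)-h_\lambda(Y_i)\le\psi_P(X_i,Y_i)+k\log^+(2\Xi_i)+\log^+\Theta_i.$$
Sum over $i$ and take expectations. The first term gives $M\Psi(P)$. By (8) and (F2), applied with a uniformly random $i$, the other terms give at most $M(k\log m+O(1))$. Now combine (5), (6) and (7). ∎

The next proposition gives a strong converse and tolerates a few extra or missing reads. The *distance* between two multisets is the least number of single-read insertions and removals that turn one into the other.

**Proposition 8.** Consider a channel whose input determines $(x_1,\dots,x_M)$ and whose output is a multiset $Z'$ over $\mathcal Y$. Let $r=O(M)$. Suppose that $Z'$ can be coupled with the pool output $Z$ so that their distance is at most $r$ with probability $1-o(1)$, uniformly in the input. Then a code with average error at most $\varepsilon$ carries at most
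$$M(\Psi+O(\log m))+r\log(2|\mathcal Y|+1)\quad\text{bits}.$$

*Proof.* We may assume that the decoder is deterministic. Put $\gamma=(1-\varepsilon)/2$. At least a fraction $\gamma$ of the messages are decoded correctly with probability at least $\gamma$. Keep only these, and let $B$ be the logarithm of their number.

For a kept message, let $E$ be the set of tuples $(y_1,\dots,y_M)$ whose sum lies within distance $r$ of a multiset decoded to that message. Given the message, $E$ has probability at least $\gamma/2$ for large $M$, and the $Y_i$ are independent. Apply McDiarmid's inequality to the Hamming distance from $E$. It shows that $(Y_1,\dots,Y_M)$ is within Hamming distance $M^{2/3}$ of $E$, except with probability $e^{-\Omega(M^{1/3})}$.

Put $r'=r+2kM^{2/3}$, and decode every multiset within distance $r'$ of $Z$. This gives a list of at most $(2|\mathcal Y|+1)^{r'}$ messages. The list contains the true message except with probability $e^{-\Omega(M^{1/3})}$. For a uniform kept message, Fano's inequality for lists gives
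$$\big(1-e^{-\Omega(M^{1/3})}\big)B\le I(\mathbf X;Z)+1+r'\log(2|\mathcal Y|+1).$$
Proposition 7 finishes the proof. ∎

## 4. Achievability

Here too we allow extra reads.

**Proposition 9.** Fix $P$. Consider a channel on $\mathcal X^M$ whose output $Z'$ can be coupled with the pool channel so that $Z'\supseteq Z$. Suppose that for i.i.d. inputs with law $P$ there is a function $q\ge0$ with
$$\sum_sq(s)=O(1),\qquad \Pr(s\subseteq Z')=O\big(2^{-h_{Mq}(s)}\big)\ \text{ uniformly in } s. \tag{9}$$
Then:

1. For these inputs, $I(\mathbf X;Z')\ge M(\Psi(P)-O(1))$.
2. There are codes carrying $M(\Psi(P)-O(\log m))$ bits with vanishing error.
3. For each $\eta>0$, there are efficient codes carrying at least $M(\Psi(P)-\eta m)$ bits with vanishing error.

*Proof.* Add $(|\mathcal Y|+1)^{-k}$ to every $q(s)$. This preserves (9) and makes $h_{Mq}=O(m)$. Define
$$f(x,s)=\big\lfloor v(s|x)\,2^{h_{Mq}(s)}\big\rfloor,\qquad F(x,z)=\sum_{s\subseteq z}f(x,s),\qquad \varphi_i=\log\max_{s\subseteq Y_i}f(X_i,s).$$
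Since $f(x,\emptyset)=1$, the $\varphi_i$ are i.i.d. with values in $[0,O(m)]$. Also $\log F(X_i,Z')\ge\varphi_i$.

The variable $\Xi=\sum_{s\subseteq Y_i}q(s)/p(s)$ has mean at most $\sum_sq(s)=O(1)$. For every $s\subseteq Y_i$ we have $h_{Mq}(s)\ge h_{Mp}(s)-k\log^+\Xi$. Rounding down costs at most one bit in $\varphi_i$. So (F2) gives
$$\bar\varphi:=\mathbb E\varphi_i\ge\Psi(P)-O(1).$$

Let $\bar F(z)=\sum_xP(x)F(x,z)$. By (9) and (F1), $\mathbb E\bar F(Z')=O(1)$. Hence $\bar F(Z')\le m$ with probability $1-o(1)$. On that event, a word $(X'_1,\dots,X'_t)\sim P^t$ that is independent of $Z'$ satisfies, by Markov's inequality,
$$\Pr\Big(\sum_{i=1}^t\log F(X_i',Z')\ge\theta\ \Big|\ Z'\Big)\le m^t2^{-\theta}. \tag{10}$$
Call this sum the *score* of the word.

*Part 1.* By independence and (F3),
$$I(\mathbf X;Z')\ge\sum_iI(X_i;Z')\ge M(\bar\varphi-O(1)).$$

*Part 2.* Draw $\lceil2^{M(\bar\varphi-2-\log m)}\rceil$ codewords independently from $P^M$. Decode to a codeword with score at least $M(\bar\varphi-1)$. By Chebyshev's inequality, the true codeword qualifies with probability $1-O(m^2/M)$. By (10), with probability $1-o(1)$ no other codeword qualifies.

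*Part 3.* It suffices to reach $M(\bar\varphi-O(\eta m))$ bits for small $\eta$. So we may assume $\bar\varphi\ge3\eta m$. Choose a large constant $t\ge2/\eta$, and put
$$M'=\lfloor M/t\rfloor,\qquad u=\lfloor t(\bar\varphi-2\eta m)\rfloor\ge m.$$

Divide the molecules into $M'$ groups of $t$. For each group and each element of $\mathbb F_{2^u}$, draw an independent *inner word* from $P^t$. Draw the leftover molecules from $P$. Encode the message with a Reed–Solomon code over $\mathbb F_{2^u}$ of length $M'$ and dimension $\lfloor(1-4\eta)M'\rfloor$. Each group stores the inner word of its symbol. The code carries $M(\bar\varphi-O(\eta m))$ bits.

For each group, the decoder picks a symbol whose inner word has score at least $t(\bar\varphi-\eta m)$, or an arbitrary symbol if there is none. It then applies Reed–Solomon decoding, which corrects $2\eta M'$ errors.

Fix a message. The stored molecules are i.i.d. with law $P$, and the unused inner words are independent of $Z'$. A group can be decoded wrongly in only two ways.

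- Its own variables satisfy $\sum\varphi_i<t(\bar\varphi-\eta m)$. These events are independent across groups. By Chebyshev's inequality each has probability $O(1/(t\eta^2))$, which is at most $\eta/2$ for large $t$.
- An unused inner word qualifies. On the event $\bar F(Z')\le m$, this has conditional probability at most $(m2^{-\eta m})^t=o(1)$, by (10).

With probability $1-o(1)$, each kind affects at most $\eta M'$ groups, by the law of large numbers and Markov's inequality respectively. So the average error vanishes for most choices of the inner words.

The table $f$ has $M^{O(1)}$ integer entries of $O(m)$ bits, and there are $M^{O(t)}$ inner words. Encoding and decoding therefore take polynomial time. ∎

*Proof of Theorem 5.* By Lemma 6 and (F1), the pool channel satisfies (9) with $q=p$. Apply Propositions 7, 8 and 9, with $Z'=Z$ and $r=0$. ∎

## 5. Evaluating the formula for memoryless noise

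Let $\mathcal X=\Sigma^N$ with $N=\Theta(m)$. A *layout* $\omega$ is a list of $D\le k$ intervals in $[N]$. Consider the following read channel. It draws a layout from an arbitrary law, independently of the input. It passes the molecule once through $U$, and then reads each interval independently through $W$.

Let $d_G(t)$ be the number of intervals indexed by $G$ that contain $t$. For a discrete profile $Q=(Q_1,\dots,Q_N)$, put
$$H(G)=\frac1m\sum_{t=1}^NH_{d_G(t)}(Q_t),$$
and define $\bar H(G)$ and $I(G)$ likewise. Define $\Phi=\Phi(\omega,Q)$ by (2).

**Lemma 10.** $\Psi/m=\max_Q\mathbb E\,\Phi(\omega,Q)+o(1)$.

*Proof.* Let $Y_A$ be the ordered tuple of reads indexed by $A$, and let $[Y_A]$ be its multiset. Then
$$\psi_P(X,Y)=\max_{A\subseteq[D]}\min_\pi\Big[\log v([Y_A]\,|\,X)+\sum_{G\in\pi}\Big(\log\frac1{p([Y_G])}-m\Big)^+\Big].$$
This is a nondecreasing Lipschitz function of the boundedly many quantities $\log v([Y_A]|X)$ and $\log(1/p([Y_G]))$. We estimate each of them, on the event that its index set lies in $[D]$.

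Write $\xi\lesssim\zeta$ if $\mathbb E(\xi-\zeta)^+=O(\sqrt N\log N)$, and $\xi\approx\zeta$ if this holds in both directions. Such errors are $o(m)$. Note that there are only $N^{O(1)}$ layouts.

*The conditional term.* Let $V_{\omega,A}(\cdot|x)$ be the law of $Y_A$ given $\omega$ and $x$. Then
$$v([Y_A]|X)\ge\Pr(\omega)\,V_{\omega,A}(Y_A|X),\qquad \mathbb E\,\frac{v([Y_A]|X)}{V_{\omega,A}(Y_A|X)}\le k!\,2^k .$$
The layout has entropy $O(\log N)$, so (F2) gives $\log v([Y_A]|X)\approx\log V_{\omega,A}(Y_A|X)$. Given $X$ and $\omega$, the right side is a sum of $N$ independent bounded terms, one for each position. Hence, for every $P$,
$$\log v([Y_A]|X)\approx-\sum_t\bar H_{d_A(t)}(\delta_{X_t}). \tag{11}$$
Here $\delta_{X_t}$ is the point mass at the $t$-th symbol of $X$.

*Lower bound.* Take $P=Q_1\times\dots\times Q_N$. The right side of (11) is then $\approx-m\bar H(A)$.

Let $P_{\omega,G}$ be the law of $Y_G$ given $\omega$. As above, $\mathbb E\big[p([Y_G])/P_{\omega,G}(Y_G)\big]\le k!\,2^k$. Therefore
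$$\log\frac1{p([Y_G])}\gtrsim\log\frac1{P_{\omega,G}(Y_G)}\approx mH(G).$$
The last step holds because, given $\omega$, the middle quantity is a sum of $N$ independent terms of bounded variance. Thus $\Psi(P)\ge m\,\mathbb E\Phi(\omega,Q)-o(m)$.

*Upper bound.* Let $P$ be arbitrary. Cut $[N]$ into $O(\sqrt N)$ consecutive cells of length $O(\sqrt N)$. Let $Q^X_t$ be the empirical law of $X$ on the cell containing $t$. The profile $Q^X$ is independent of $\omega$ and takes $2^{O(\sqrt N\log N)}$ values. We evaluate $H$ and $\bar H$ at this profile.

Each function $d_A$ is constant on all but at most $2k$ cells. Since $\bar H_d$ is linear, (11) gives $\log v([Y_A]|X)\approx-m\bar H(A)$.

Let $R_{\omega,Q}$ be the law that $Y_G$ would have under layout $\omega$ and the product input with profile $Q$. For every triple $(\omega,Q,y)$, the number $p([y])$ is at least the probability that the layout is $\omega$, $Q^X=Q$ and $Y_G=y$. Hence
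$$\mathbb E\,\frac{R_{\omega,Q^X}(Y_G)}{p([Y_G])}\le\sum_{\omega,Q,y}R_{\omega,Q}(y)\le2^{O(\sqrt N\log N)}.$$
By (F2), $\log(1/p([Y_G]))\lesssim\log(1/R_{\omega,Q^X}(Y_G))$.

Given $X$ and $\omega$, the last quantity is a sum of $N$ independent terms. Each lies in $[0,O(\log N)]$, because $Q^X_t(X_t)\ge1/N$. On a cell where $d_G$ equals a constant $d$, their means add up to the cell length times $H_d(Q^X_t)$. So the sum is $\approx mH(G)$.

It follows that $\Psi(P)\le m\,\mathbb E\Phi(\omega,Q^X)+o(m)$. Since $Q^X$ is independent of $\omega$, we have $\mathbb E\Phi(\omega,Q^X)\le\max_Q\mathbb E\Phi(\omega,Q)$. ∎

**Lemma 11.** Without synthesis noise, (3) holds for both discrete and continuous profiles.

*Proof.* The reads are now conditionally independent given the input, so $\bar H$ is additive over reads. A part $G$ therefore contributes $(H(G)-1)^+-\bar H(G)$ to (2), and this is at most $(I(G)-1)^+$. The function $I$ is monotone under inclusion. Restricting any partition of $[D]$ to $A$ thus proves "$\le$" in (3).

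For "$\ge$", take $A=\{j:I(\{j\})>1\}$. Every nonempty $G\subseteq A$ has $H(G)\ge I(G)>1$, so it contributes exactly $(I(G)-1)^+$. Any partition of $A$ extends to $[D]$ by singletons, and these add zero to (3). ∎

## 6. The shotgun channel

### 6.1 Reduction to the pool channel

In this subsection $W$ may be a DMC or an edit channel. Let $\mathcal Y$ be the set of strings over $\Lambda$ of length $L$, or of length at most $wL$, respectively. Put $\sigma=\lim\log|\mathcal Y|/\log n$. For a DMC, $\sigma=\ell\log|\Lambda|$.

*Poissonization.* Given the synthesized string, the $K$ reads are i.i.d. Let $K'$ be Poisson with mean $K-K^{2/3}$. With probability $1-o(1)$ we have $K-2K^{2/3}\le K'\le K$. So the decoder can simulate the channel with $K'$ reads by discarding reads at random, and the two outputs are at distance $o(K)$. With $K'$ reads, the numbers of reads starting at the different positions are independent Poisson variables.

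*Blocks.* Fix $T>\ell$ and $k$. Cut the string into $M=\lfloor n/N\rfloor$ blocks of length $N=T\log n+O(1)$, leaving fewer than $N$ symbols over. Then $m\sim\log n$ and $n\sim TMm$.

Let $V$ output the reads that lie entirely inside a block if there are at most $k$ of them, and nothing otherwise. Applied to all blocks, this is a pool channel. Let $\Psi$ be its value from Section 1.3. The number of reads inside a block is Poisson, with mean tending to that of the variable $D$ in (2).

Let $R^+$ be the upper limit of the best rate at error $\varepsilon$. Let $R^-$ be the supremum of rates achieved by efficient codes with vanishing error. We claim that
$$\liminf_n\frac\Psi{Tm}\le R^-\le R^+\le\limsup_n\frac\Psi{Tm}+\frac\sigma T\big(c+\mathbb E[D\mathbf 1_{D>k}]\big). \tag{12}$$

*Upper bound.* Each block boundary is crossed by $c+o(1)$ reads on average. By Chebyshev's inequality, with probability $1-o(1)$ the pool channel omits at most
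$$M\big(c+\mathbb E[D\mathbf 1_{D>k}]+o(1)\big)$$
reads. This count does not depend on the input. Apply Proposition 8 and divide by $n$.

*Lower bound.* Fix the leftover symbols, and let the blocks be i.i.d. with any law $P$. We check (9) for the multiset $Z'$ of all $K'$ reads.

Let $Y_i'$ consist of the reads that start in block $i$, where the leftover symbols count as part of the last block. Since $L\le N$, these reads involve only blocks $i$ and $i+1$, cyclically. A *run* is a set of at most $k$ cyclically consecutive indices. For a run $R$, put $Y'_R=\sum_{i\in R}Y'_i$. The multisets $Y'_R$ of disjoint, pairwise non-adjacent runs are independent.

Suppose $s\subseteq Z'$. Assign the elements of $s$ to their starting blocks, and group these blocks into maximal runs. This gives $s=s_1+\dots+s_r$ with $s_j\subseteq Y'_{R_j}$, for disjoint, pairwise non-adjacent runs $R_j$. The union bound in the proof of Lemma 6 now yields
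$$\Pr(s\subseteq Z')\le k^k2^{-h_{Mq}(s)},\qquad\text{where } q(s)=\frac1M\sum_{R}\Pr(s\subseteq Y'_R).$$
There are at most $kM$ runs, and each $|Y'_R|$ is Poisson with bounded mean. Hence
$$\sum_sq(s)\le k\max_R\mathbb E(|Y_R'|+1)^k=O(1).$$
Proposition 9 applies, and (12) follows.

### 6.2 Proof of Theorem 1

Put $\Gamma_{T,k}=\sup_Q\mathbb E[\Phi\mathbf 1_{D\le k}]$. We first show that $\Psi/m\to\Gamma_{T,k}$.

Rescale a block to $[0,T]$. Its layout can be coupled with the Poisson process in (2) so that, with probability $1-o(1)$, the numbers of intervals agree and their endpoints differ by $o(1)$.

A discrete profile is then a step function. Conversely, average a measurable profile over each of the $N$ steps. On steps that contain no endpoint, averaging cannot decrease the contribution to $H(G)$, and it preserves the contribution to $\bar H(A)$. The at most $2k$ other steps contribute $o(1)$. So the discrete and continuous suprema differ by $o(1)$, and Lemma 10 gives $\Psi/m\to\Gamma_{T,k}$.

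Since $0\le\Phi\le D\ell\log|\Lambda|$, we have $\Gamma_{T,k}\to\Gamma_T$ as $k\to\infty$. Therefore (12) gives
$$\Gamma_T/T\le R^-\le R^+\le\Gamma_T/T+c\,\ell\log|\Lambda|/T$$
for every $T>\ell$. Letting $T\to\infty$ shows that $R^-=R^+=\lim\Gamma_T/T$. Lemma 11 gives (3). ∎

*Example.* Take noiseless binary reads with $\ell>1$. Then $I(G)$ is the length of the union of the intervals in $G$. Remove the last unit of length from every interval. The number $I(G)-1$ is at least the length of the union of the shortened intervals in $G$, with equality when that union is connected. So $\Phi$ is the total length covered by the shortened intervals. This gives $C=1-e^{-c(1-1/\ell)}$, the theorem of [2].

### 6.3 Proof of Corollary 2

The partition into singletons gives $\Phi\le D(\ell C_W-1)^+$. Since $\mathbb ED\le cT/\ell$, the upper bound in (4) follows.

For the lower bound, take $T=2\ell$ and the constant profile that achieves $C_W$. Then $\Phi\ge(\ell C_W-1)^+$ whenever $D\ge1$, and this event has probability $1-e^{-c}$.

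For the last statement use the uniform profile, so that $\ell I_1>1$. Fix $T$ and $d\ge1$. Divide $[0,T-\ell]$ into equal cells of length $\tau$, chosen so small that $(\ell-2\tau)I_1\ge1$.

Each part in (3) contributes at least $\ell I_1-1>0$. So there is an $r_0$, independent of $c$, such that every partition with more than $r_0$ parts has value at least $TI_d$.

As $c\to\infty$, with probability tending to 1 every cell contains at least $r_0d$ starting points. Consider then a partition with at most $r_0$ parts. Every cell is *heavy* for some part, meaning that it contains at least $d$ starting points of that part. A part $G$ with $j\ge1$ heavy cells has $d_G\ge d$ on a set of length at least $j\tau+\ell-2\tau$. It therefore contributes at least $j\tau I_d$.

Summing over the parts gives $\Phi\ge(T-\ell)I_d$. Thus $\liminf_{c\to\infty}C\ge(1-\ell/T)I_d$. Finally let $T,d\to\infty$. Since the rows of $W$ are distinct, $I_d\to\log|\Sigma|$. ∎

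### 6.4 Proof of Theorem 3

Use the reduction of Section 6.1 with $N$ divisible by $b$. Divide each block into segments of length $b$. Define a second read channel $V^{[b]}$ from the same randomness as $V$. It trims each read to the segments that the read covers entirely, and reports the outputs of those segments separately.

This is a channel of the type in Section 5, with noise $U^{\otimes b}$ and $W^{[b]}$. By the argument of Section 6.2, its value satisfies $\Psi^{[b]}/m\to\Gamma^{[b]}_{T/b,k}$, computed with read length $\ell/b$ and coverage $c$. By Theorem 1,
$$\lim_{T\to\infty}\lim_{k\to\infty}\Gamma^{[b]}_{T/b,k}/T=C^{[b]}/b.$$

Let $Z$ and $Z^{[b]}$ be the two pool outputs.

- Given $Z^{[b]}$, we can specify $Z$ by listing the trimmed ends. This takes $O_b(1)$ bits per read.
- Given $Z$, we can specify $Z^{[b]}$ by listing at most $L/b+2$ output lengths per read, each in $\{0,\dots,wb\}$.

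The expected number of reads is at most $K$, and $KL\sim cn$. So for every input law,
$$|I(\mathbf X;Z)-I(\mathbf X;Z^{[b]})|\le\big(c\log(wb+1)/b+o(1)\big)\,n.$$
By part 1 of Theorem 5, the same bound holds for $M|\Psi-\Psi^{[b]}|$.

Insert this in (12), and let $k\to\infty$ and then $T\to\infty$. Both $R^-$ and $R^+$ lie within $c\log(wb+1)/b$ of $C^{[b]}/b$. Letting $b\to\infty$ gives $R^-=R^+$.

For the last claim, apply (4) to $(W^{[b]},\ell/b,c)$, divide by $b$, and let $b\to\infty$. ∎

## 7. The multi-draw channel

*Proof of Theorem 4.* Sampling with replacement is handled by Poissonization, as in Section 6.1. So assume that the draw counts are independent.

Fix $k$. Let $V$ output all reads of a string if $D\le k$, and nothing otherwise. With probability $1-o(1)$, the pool channel omits at most $M(\mathbb E[D\mathbf 1_{D>k}]+o(1))$ reads, so Proposition 8 applies.

By Lemma 6, the full output satisfies (9), with $q(s)$ the probability that the reads of one string contain $s$. Indeed $\sum_sq(s)\le\mathbb E(D+1)^k=O(1)$. So Proposition 9 applies as well.

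The upper and lower limiting rates are therefore within $O(\mathbb E[D\mathbf 1_{D>k}])$ of $\lim\Psi/N$, with a constant independent of $k$. It remains to compute this limit.

Every interval of the layout is $[N]$. Each $I_d$ is concave in $Q$, so replacing a profile by its average cannot decrease any $I(G)$. Lemmas 10 and 11 then give
$$\frac\Psi N\to\max_Q\mathbb E\Big[\mathbf 1_{D\le k}\min_{d_1+\dots+d_r=D}\ \sum_jg(d_j)^+\Big],\qquad g(d)=I_d(Q)-1/\beta,$$
where the $d_j$ are positive integers.

We claim that the inner minimum equals $\min\{g(D),Dg(1)\}^+$. This is clear if $D\le1$. If $g(1)\le0$, both sides are zero.

Otherwise $g(d)>0$ for all $d\ge1$. The function $g$ is concave in $d$. To see this, note that $I_{d+1}-I_d$ is the conditional entropy of one output given $d$ others, minus the constant $\bar H_1$, and so is nonincreasing in $d$.

Let $a_0+a_1d$ be the affine function that agrees with $g$ at $1$ and at $D$. By concavity, a decomposition into $r$ parts has value at least $a_0r+a_1D$. Over $1\le r\le D$, this is smallest at $r=1$ or at $r=D$. There it equals $g(D)$ and $Dg(1)$ respectively, and both values are attained. This proves the claim.

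Letting $k\to\infty$ proves the theorem. ∎

For the BSC with crossover probability $\delta$, Poisson draws and $\beta C_W>1$, Theorem 4 shows exactly when (1) is correct. The uniform law is optimal. By concavity, $g(d)\le dg(1)$ holds for all $d\ge1$ if and only if it holds for $d=2$. With $h_2$ the binary entropy function, that condition is
$$\beta\,\big(1-h_2(2\delta(1-\delta))\big)\ge1.$$
It says that two reads of the same string share at least $\log M$ bits of information. When it fails, the capacity is strictly below (1).

## 8. Scope

Our results concern random sampling and random noise. They do not address the adversarial, zero-error versions of the questions in [1]. The shotgun capacity is given as a limit of expressions in single-letter quantities, with an explicit error bound; we do not know a closed form in general. The degree of the polynomial running time grows as the rate approaches capacity.
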